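# A short proof of the Nakai–Nakanishi tableau formula of type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakai and Nakanishi expressed the Jacobi–Trudi determinant of the quantum affine algebra of type $C_n$ as a positive sum over tableaux. We prove their formula by overlaying the barred and unbarred halves of a tableau as two families of paths. For a fixed overlay, the determinant and the tableau sum contribute the same product of factors $0$ and $2$. The explicit rules for three rows and for two columns follow.

## 1. Statements and previous work

### The determinant

Fix $n\ge2$ and the alphabet $1<\dots<n<\bar n<\dots<\bar1$. We work in the commutative ring generated by elements $z_e(k)$, for letters $e$ and $k\in\mathbb Z$, subject to
$$z_c(k)\,z_{\bar c}(k-n+c-2)=z_{c-1}(k)\,z_{\overline{c-1}}(k-n+c-2)\qquad(1\le c\le n),\tag{1}$$
where $z_0=z_{\bar0}=1$. In the notation of [NN1], $z_e(k)=z_{e,a+2k}$. By induction on $c$, all generators are units.

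Let $H(p,q)$ be the sum of $z_{e_p}(p)\cdots z_{e_{q-1}}(q-1)$ over all words $e_p\cdots e_{q-1}$ of the form
$$1^{i_1}\cdots n^{i_n}\,(\bar n\,n)^{i_0}\,\bar n^{j_n}\cdots\bar1^{j_1}.\tag{2}$$
Thus $H(p,p)=1$, and $H(p,q)=0$ for $q<p$. The Jacobi–Trudi determinant of [NN1] is
$$\chi_{\lambda/\mu}=\det\big(H(\mu_j-j+1,\ \lambda_i-i+1)\big)_{1\le i,j\le l(\lambda)}.$$

A tableau $T$ of shape $\lambda/\mu$ has weight $z^T=\prod z_{T(i,j)}(j-i)$. It is an *HV-tableau* if it satisfies the following two rules.

* **(H)** Every row is a word of the form (2).
* **(V)** Vertically adjacent entries satisfy $T(i,j)<T(i+1,j)$, with two exceptions: both may be $n$ if $T(i+1,j-1)=\bar n$, and both may be $\bar n$ if $T(i,j+1)=n$.

### The general rule

The *starred form* of an HV-tableau replaces each factor $\bar n\,n$ of a row by $**$, where $n<*<\bar n$. We call these a *left* and a *right* star. Let $m=\lambda_1$. We pad each of the columns $1,\dots,m$ with entries $0$ in all rows $i\le\mu'_j$ and entries $\bar0$ in all rows $i>\lambda'_j$. Here $i\in\mathbb Z$, $0<1$ and $\bar1<\bar0$.

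For $0\le r\le n$, a *window of order $r$* is a segment of $r+2$ consecutive cells in a column of this array, with top entry $\le n-r$ and bottom entry $\ge\overline{n-r}$. Two windows are *linked* if they occupy the same rows in adjacent columns, or if one is obtained from the other by adding a cell. The connected components are called *clusters*. A cluster is *closed* if all its windows lie inside $\lambda/\mu$. It is *odd* if it has an odd number of windows of order $0$.

**Theorem 1.** *If every column of $\lambda/\mu$ has at most $n+1$ cells, then $\chi_{\lambda/\mu}=\sum z^T$, summed over the HV-tableaux of shape $\lambda/\mu$ with no odd closed cluster.*

For example, for $n=2$ there are 27 HV-tableaux of shape $(2,2)$. The rule excludes $\begin{smallmatrix}1&2\\2&\bar2\end{smallmatrix}$ and $\begin{smallmatrix}2&\bar2\\ \bar2&\bar1\end{smallmatrix}$. At $z=1$ the determinant is $11^2-4\cdot24=25$.

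### The rules of [NN1]

These rules refer to the original, unstarred tableau. For a block of cells, consider two conditions.

* **(R)** If $(i,j)$ is its top right cell, then $(i,j+1)\in\lambda/\mu$ and $T(i,j+1)<T(i+1,j)$.
* **(L)** If $(i,j)$ is its bottom left cell, then $(i,j-1)\in\lambda/\mu$ and $T(i,j-1)>T(i-1,j)$.

**(E-2R)** Every two-row rectangular block with an odd number of columns, each reading $(n,\bar n)$, satisfies (L) or (R).

We write three-row blocks as words in the columns
$$P=(\cdot,n,\bar n),\qquad Q_e=(n-1,\,e,\,\overline{n-1}),\qquad P'=(n,\bar n,\cdot),$$
read from top to bottom. A dot marks a cell that is not part of the block.

**(E-3R)**

1. Every block $P^{k_1}Q_n^{k_2}(Q_{\bar n}Q_n)^{k_3}Q_{\bar n}^{k_4}P'^{\,k_5}$ with $k_1+k_2+k_4+k_5$ odd and $k_2+k_4>0$ satisfies (L) or (R).
2. Every block $(\cdot,\bar n,\bar n)\,Q_n(Q_{\bar n}Q_n)^{k_3}Q_{\bar n}^{k_4}P'^{\,k_5}$ with $k_4+k_5$ odd and $k_4>0$ satisfies (R).
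3. Every block $P^{k_1}Q_n^{k_2}(Q_{\bar n}Q_n)^{k_3}Q_{\bar n}\,(n,n,\cdot)$ with $k_1+k_2$ odd and $k_2>0$ satisfies (L).

Call a column segment $c_1,\dots,c_l$ with $l\ge2$ *critical* if $c_1=n+2-l$, $c_l=\overline{n+2-l}$, and every proper subsegment running from a letter $c$ to $\bar c$ has at most $n+1-c$ cells. Define $k$ by $c_k\le n<c_{k+1}$, and put $d_k=\bar n$ and $d_{k+1}=n$. With $c$ ranging over $[n+2-l,n]$:

* let $d_1<\dots<d_{k-1}$ be the letters $c$ for which $\bar c$ is absent from the segment;
* let $d_{k+2}<\dots<d_l$ be the letters $\bar c$ for which $c$ is absent.

If the segment repeats a letter, use only $d_k$ and $d_{k+1}$; the next rule will then hold automatically. Let $a_i$ and $b_i$ be the right and left neighbours of $c_i$ in $T$, when they exist.

**(E-2C)** Every critical segment has $a_i<d_i$ for some $i\le k$, or $b_i>d_i$ for some $i>k$.

**Theorem 2.** *We have $\chi_{\lambda/\mu}=\sum z^T$, summed over the HV-tableaux that satisfy*

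* **(a)** *(E-2R) and (E-3R), if $l(\lambda)\le3$;*
* **(b)** *(E-2C), if $\lambda_1\le2$ and $l(\lambda)\le n+1$.*

### Previous proofs, and what is new

The one-row and one-column rules go back to Kuniba and Suzuki [KS]. See also [KOSY] and [J] for one column. The main results of [NN1] are Theorem 2(a), and Theorem 2(b) for $l(\lambda)\le4$. The rest of (b) is conjectured there. The proofs use inclusion–exclusion among several maps that resolve crossings of paths, and determine the images of these maps case by case.

Nakai and Nakanishi later treated all shapes with columns of length at most $n+1$ [NN3]. Theorem 1 is a reformulation of that result, with closed clusters in place of their II-regions. Theirs is the only general proof I know. It uses two sign-reversing involutions, followed by a *folding map* from the surviving path families to tableaux. For the details it refers to the type $D$ paper [NN2], which calls the folding map "the most technical part of the work".

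What is new here is the proof. The second involution and the folding map are both replaced by the single count in Section 5. No result of [NN1, NN2, NN3] is used. The only outside inputs are the Gessel–Viennot lemma and the Jordan curve theorem.

Several ingredients are borrowed. The signed alphabet of $2n+2$ letters is from [KOSY], and its treatment in Lemma 3 follows Bender and Knuth [BK]. The symmetry in Lemma 4 is a column version of the path duality of [NN2, NN3]. Recolouring overlaid paths [FK] and height functions [Th] are standard tools.

## 2. Fillings

A *filling* is an array of shape $\lambda/\mu$ in the alphabet with $*$ that weakly increases along rows and columns, and in which only $*$ may repeat within a column. We pad fillings and define their windows as above.

Two adjacent columns are *twins* if their stars occupy the same nonempty set of rows. A filling is *paired* if its columns containing stars can be partitioned into twins.

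If no column of a filling $T$ has more than two stars, and the columns with exactly one star can be partitioned into twins, put
$$\varepsilon(T)=(-1)^{\#\{\text{columns with two stars}\}}.$$
Otherwise put $\varepsilon(T)=0$.

Define units $z_*(k)$ by $z_*(0)=1$ and $z_*(k)z_*(k-1)=z_n(k)z_{\bar n}(k-1)$. This defines $z^T$ for fillings. With the convention $n+1=\overline{n+1}=*$, relation (1) now also holds for $c=n+1$.

**Lemma 3.** *(a) Starring is a weight-preserving bijection from HV-tableaux to paired fillings.*

*(b) $\chi_{\lambda/\mu}=\sum\varepsilon(T)z^T$, summed over all fillings.*

*Proof.* (a) Rule (H) says that each starred row weakly increases and has an even number of stars, alternately left and right. Rule (V) then says that the array is a filling with no left star directly above a right star.

The stars of a filling form a skew shape. So if the stars of two consecutive rows overlap, the first star of the upper row lies above a star, which must be a left star. The pairs $**$ in the two rows are therefore aligned, and the filling is paired. Conversely, in a paired filling the left twins contain only left stars and the right twins only right stars, so (H) and (V) hold. The weights agree by the definition of $z_*$.

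(b) Split $*$ into two letters $*_1<*_2$ with weights $z_*$ and $-z_*$. The sum $\sum_{i=0}^N(-1)^i$ is $1$ for even $N$ and $0$ for odd $N$. Hence $H(p,q)$ is the generating function of all weakly increasing words in these $2n+2$ letters.

Such words are north-east lattice paths with weighted east steps. By the Gessel–Viennot lemma [GV], the determinant is the weighted sum over nonintersecting path families, that is, over semistandard tableaux of shape $\lambda/\mu$ in these letters.

Now fix the filling obtained by forgetting the subscripts. No column has three stars. A column with two stars contains $*_1$ above $*_2$ and contributes $-1$. The remaining stars form horizontal runs, which are filled independently. A run of length $N$ contributes $\sum_{i=0}^N(-1)^i$. The product of these contributions is $\varepsilon(T)$. ∎

## 3. Overlays

From now on, every column of $\lambda/\mu$ has at most $n+1$ cells. Take a filling and let $0\le r\le n$. In the padded column $j$, let $u_j(r)$ be the last row with entry $\le n-r$, and $v_j(r)$ the first row with entry $\ge\overline{n-r}$. Put
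$$x_j(r)=u_j(r)-j+r+2,\qquad y_j(r)=v_j(r)-j.$$
If $N_j(r)$ counts the entries of column $j$ strictly between $n-r$ and $\overline{n-r}$, then
$$x_j(r)-y_j(r)=r+1-N_j(r).\tag{3}$$

The column conditions on a filling say that $x_j$ and $y_j$ increase by $0$ or $1$ when $r$ increases by $1$. The row conditions say that they strictly decrease in $j$. So the $x_j$ (*red*) and the $y_j$ (*blue*) are two families of nonintersecting paths on the same lattice. Their endpoints are fixed:
$$y_j(n)=\lambda'_j-j+1\ \le\ \mu'_j-j+n+2=x_j(n).\tag{4}$$

Call any two such families, with these endpoints and arbitrary starting points, a *configuration*. Since $N_j(0)$ is the number of stars in column $j$, fillings are exactly the configurations with $x_j(0)\le y_j(0)+1$ for all $j$.

We draw configurations on a honeycomb. Replace each point with position $t$ and level $r$ by a short vertical edge. Join its top to the bottoms of the edges at positions $t$ and $t+1$ of level $r+1$. This graph lies in a strip. The lower ends of the level $0$ edges lie on the *floor* of the strip, and the upper ends of the level $n$ edges lie on its *ceiling*.

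The *overlay* of a configuration is the multiset of edges it uses, with the colours forgotten.

**Lemma 4.** *The weight of a filling depends only on its overlay.*

*Proof.* For $0\le r<n$, relation (1) with $c=n-r+1$ lets us choose units $w_r(t)$ such that
$$\frac{w_r(t+1)}{w_r(t)}=\frac{z_{n-r}(r+1-t)}{z_{n-r+1}(r+1-t)}=\frac{z_{\overline{n-r+1}}(-t)}{z_{\overline{n-r}}(-t)}.$$
Start with the weight of the all-star filling. For each $r<n$, multiply by $(z_{n-r}/z_{n-r+1})(j-i)$ at each cell with entry $\le n-r$, and by $(z_{\overline{n-r}}/z_{\overline{n-r+1}})(j-i)$ at each cell with entry $\ge\overline{n-r}$. The result is $z^T$. The products telescope down each column, giving
$$z^T=C\prod_{r<n}\prod_j w_r(x_j(r))\,w_r(y_j(r)),$$
where $C$ does not depend on $T$. This expression ignores the colours. ∎

Every interior vertex meets zero or two edges of multiplicity one. These edges therefore form disjoint simple curves, which we call *strands*. A strand that misses the ceiling is either a closed *loop* or an *arch* with both ends on the floor.

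Orient red edges upwards and blue edges downwards. This orients each strand coherently. Conversely, orient the strands arbitrarily, colour them by the same rule, and give each double edge both colours. At every interior vertex, each colour then uses either no edge, or one edge from below and one from above. So we again obtain two nonintersecting families. Their endpoints are unchanged exactly when the strands meeting the ceiling keep their orientations. Thus *the configurations with a given overlay are obtained by orienting its loops and arches independently.*

Let $[r,t]$ be the hexagon at level $r$ between positions $t$ and $t+1$; it is truncated if $r=0$ or $r=n$. Its neighbours are $[r,t\pm1]$, $[r+1,t]$, $[r+1,t+1]$, $[r-1,t]$ and $[r-1,t-1]$. Define its *height* by
$$h[r,t]=\#\{j:y_j(r)>t\}-\#\{j:x_j(r)>t\}.$$
Since both sequences decrease in $j$,
$$\#\{j:y_j(r)\le t<x_j(r)\}=\max(-h[r,t],0).\tag{5}$$

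The strands cut the strip into *regions*. The height is constant on each region, and it jumps by $\pm1$ across a strand according to the orientation of that strand. Its parity depends only on the overlay, so we may speak of *odd* and *even* regions.

A region is *outer* if it meets the ceiling, and *inner* otherwise. By (4), outer regions have fixed heights $\le0$. A region $F$ is *grounded* if it meets the floor, and $|F|$ denotes the total length of its intersection with the floor.

## 4. Reading the rules on the floor

In the next lemma, write $x_j$, $y_j$, $h(t)$ for $x_j(0)$, $y_j(0)$, $h[0,t]$. Let $\Omega$ be the multiset of all the $x_j$ and $y_j$; it depends only on the overlay. A multiset is *tileable* if it can be partitioned into *dominoes* $\{t,t+1\}$. An *odd interval* is a maximal interval of the floor with constant odd height.

**Lemma 5.** *(a) A configuration is a filling with $\varepsilon\ne0$ if and only if $\Omega$ is tileable and $|h|\le1$ on the floor. In that case $\varepsilon=(-1)^{\#\{t\,:\,h(t)=1\}}$.*

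*(b) A configuration is a paired filling if and only if $\Omega$ is tileable, $h\ge-1$ on the floor, and the following holds:*

**(P)** *For each odd interval of positive height, the heights on its two sides are equal if its length is even, and different if its length is odd.*

*Proof.* In a tiling of $\Omega$, the number of dominoes $\{t,t+1\}$ is at most $2$. It has the parity of the number of elements greater than $t$, which is the parity of $h(t)$. So a tiling consists of a *chain* $\{p,p+1\},\dots,\{q-1,q\}$ along each odd interval $[p,q]$, together with some doubled dominoes.

By (5), a filling has $h\ge-1$ on the floor, and $h(t)=-1$ exactly when $(y_j,x_j)=(t,t+1)$ for a starless column $j$.

Conversely, suppose that $\Omega$ is tileable and $h\ge-1$ on the floor. We claim that $x_j\le y_j+1$ for all $j$. Otherwise $y_j<p<x_j$ for some integer $p$, and $h(p-1)=h(p)=-1$. Then $p$ lies in two dominoes, so $p=y_k$ for some $k<j$. Both $j$ and $k$ are counted in (5) at $t=p$, a contradiction. The same statements hold with the colours exchanged and $h$ negated.

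(a) By the above, in both directions we may assume $|x_j-y_j|\le1$ for all $j$. The columns with no stars give the unit intervals of height $-1$, and those with two stars give the unit intervals of height $1$. Together they supply exactly the dominoes of the chains. Hence $\Omega$ is tileable if and only if the set $\{x_j:x_j=y_j\}$ is. This says that the one-star columns split into twins. The formula for the sign follows.

(b) In both directions we may assume that the configuration is a filling. Let $X$ and $Y$ be the sets of the $x_j$ and $y_j$ for the columns containing stars. Discarding the starless columns removes exactly the chains of height $-1$ and replaces $h$ by $\max(h,0)$. So $\Omega$ is tileable if and only if the multiset $X\uplus Y$ is.

The filling is paired if and only if $X$ and $Y$ are separately tileable. Equivalently, $X\uplus Y$ has a tiling whose dominoes can be coloured so that the red ones tile $X$ and the blue ones tile $Y$. A doubled domino takes one of each colour. Along a chain the colours must alternate. So the requirement is that the two ends of each chain have different colours exactly when its length is even. Ends of different colours mean opposite jumps in height, so this is (P). ∎

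We now turn to clusters. Since letters other than $*$ do not repeat in a column of $\lambda/\mu$, we have:

**(X)** A window of order $r<n$ extends downwards to a window if and only if its top entry is $<n-r$. It extends upwards if and only if its bottom entry is $>\overline{n-r}$.

In particular, a window containing $0$ or $\bar0$ extends to order $n$. So a cluster is closed if and only if it has no window of order $n$.

**Lemma 6.** *A filling has an odd closed cluster if and only if some inner grounded region $F$ of height $-1$ has $|F|$ odd.*

*Proof.* Place a window of order $r$ with bottom cell $(i,j)$ over the hexagon $[r,i-j]$. Column $j$ has a window over $[r,t]$ exactly when
$$y_j(r)\le t<x_j(r).\tag{6}$$
By (5), windows lie over precisely the hexagons of negative height, with exactly one over each negative hexagon on the floor. Linked windows lie over neighbouring hexagons.

Write $W\sim W'$ if the two windows lie in the same cluster, or if neither lies in a closed cluster. This is an equivalence relation. We claim that $W\sim W'$ whenever their hexagons are equal or neighbouring.

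First suppose that both have order $r$. Their diagonals differ by at most one, so one window is weakly northwest of the other. By monotonicity of the entries, all translates between them are windows. Horizontal unit translates are linked. Vertical unit translates are both linked to their union if $r<n$, by (X), and lie in no closed cluster if $r=n$. So $W\sim W'$.

Next suppose that $W$ has order $r$ and $W'$ has order $r+1$. Their top cells or their bottom cells lie on a common diagonal. Hence either the top of $W$ is weakly northwest of the top of $W'$, or the bottom of $W$ is weakly southeast of the bottom of $W'$. By (X), $W$ extends to a window of order $r+1$, and the first case applies to this window and $W'$. This proves the claim.

It follows that closed clusters correspond to the connected components of $\{h<0\}$ that miss the ceiling. The number of windows of order $0$ in such a cluster is the length of floor in its component.

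Finally, let $K$ be a component of $\{h<0\}$ that meets the floor. It contains a grounded region $F$ of height $-1$. The rest of $K$ lies beyond strands that separate $F$ from regions of height $-2$. Such a strand misses the floor, where $h\ge-1$, so it cuts its far side off from the floor. If it is a loop, it also cuts its far side off from the ceiling. If it is not a loop, it ends on the ceiling and $F$ is outer. So $K$ and $F$ meet the floor in the same set, and $K$ misses the ceiling if and only if $F$ is inner. ∎

## 5. Proof of Theorem 1

Fix an overlay. Let $S$ be the sum of $\varepsilon(T)$ over the fillings with this overlay. Let $M$ be the number of those fillings that are paired and have no odd closed cluster. By Lemmas 3 and 4, it suffices to prove $S=M$.

If $\Omega$ is not tileable, or if an outer grounded region has height $\le-2$, then $S=M=0$ by Lemma 5. In all other cases we show that
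$$S=M=2^{\#\text{loops}}\prod_F\big(1+(-1)^{|F|}\big),\tag{7}$$
where $F$ runs over the odd inner grounded regions.

By Lemmas 5 and 6, all conditions and signs depend only on the heights of grounded regions. Reversing a loop does not change these heights, which accounts for the factor $2^{\#\text{loops}}$.

The inner grounded regions are the regions lying immediately under an arch. Call the region immediately above that arch the *parent*. The grounded regions then form a forest whose roots are the outer ones, of fixed heights $0$ or $-1$. Orienting the arches amounts to choosing, for each child, whether it is one higher or one lower than its parent.

**The sum $S$.** The condition $|h|\le1$ forces every even grounded region to have height $0$. Each odd inner grounded region $F$ independently has height $-1$ or $1$. By Lemma 5(a), these choices contribute $1$ and $(-1)^{|F|}$. This gives (7).

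**The number $M$.** Choose the heights starting from the roots. Let $F$ be an odd region whose height, at least $-1$, has been chosen.

* Suppose $h(F)=-1$. Then its children must have height $0$. If $F$ is inner, Lemma 6 requires $|F|$ to be even.
* Suppose $h(F)\ge1$. Then $F$ is inner. Let $I_1,\dots,I_k$ be its floor intervals from left to right, and let $G_{i-1}$ and $G_i$ be the regions on the two sides of $I_i$. Here $G_0=G_k$ is the parent, and $G_1,\dots,G_{k-1}$ are the children. Each has one of the two heights $h(F)\pm1$. Condition (P) says that this height switches from $G_{i-1}$ to $G_i$ exactly when $I_i$ has odd length. There is one solution if $|F|$ is even, and none otherwise.

So an odd inner region $F$ requires $|F|$ to be even whatever its height, and the heights of the children of an odd region are determined and nonnegative. Since even regions have nonnegative heights, both heights are available for each of their children. Each odd inner grounded region therefore contributes a factor $2$ if $|F|$ is even, and $0$ otherwise. This gives (7) again. ∎

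## 6. Proof of Theorem 2

Theorem 1 applies in both cases. We must show that an HV-tableau violates the stated rules exactly when it has an odd closed cluster. Rotating by $180^\circ$ and exchanging $c\leftrightarrow\bar c$ preserves all the rules and interchanges left and right. We use this symmetry freely.

### (a) Three rows

The windows in a given set of rows occupy an interval of columns, so they lie in one cluster. No window of a closed cluster extends to row $0$ or row $4$. By (X), each of its windows of order $1$ therefore reads $Q_n$, $Q_*$ or $Q_{\bar n}$. Each of its windows of order $0$ reads $(n,\bar n)$ or lies in a $Q_n$ or a $Q_{\bar n}$.

Call a block *maximal* if none of its windows is horizontally linked to a window outside it. The closed clusters are thus the sets of windows in the maximal blocks of the following two kinds in the starred form:

1. a two-row rectangle of $k$ columns $(n,\bar n)$;
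2. $P^{k_1}Q_n^{k_2}Q_*^{\,q}Q_{\bar n}^{k_4}P'^{\,k_5}$ with at least one $Q$, where $k_1=0$ if $k_2=0$, and $k_5=0$ if $k_4=0$.

They have $k$ and $k_1+k_2+k_4+k_5$ windows of order $0$, respectively.

Let $(i,j)$ be the top right cell of a block of either kind. Maximality on the right says that the entry at $(i,j+1)$, if there is one, is

* greater than $n$, when the entry at $(i+1,j)$ is an unstarred $\bar n$;
* greater than $n-1$, otherwise.

The cell $(i,j+1)$ is not a right star, because $(i,j)$ is unstarred. So in the original letters, maximality on the right says exactly that (R) fails, unless $(i+1,j)$ is a left star. In that exceptional case $T(i+1,j+1)=n$, and by (V) maximality says that the next column reads $(n,n,\cdot)$. The left end is symmetric.

Consequently an odd closed cluster of the first kind violates (E-2R). One of the second kind has $k_2+k_4>0$. It violates part 3 of (E-3R) if its middle row ends in a left star, part 2 if that row begins with a right star, and part 1 otherwise.

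Conversely, take a block that violates one of the rules. If the cell below its top right cell were a left star, (V) would give (R). Symmetrically, a right star above its bottom left cell would give (L). So the only starred cells of the block are its visible pairs $\bar n\,n$. Drop the end column $(\cdot,\bar n,\bar n)$ or $(n,n,\cdot)$ if there is one. By the description of maximality, what remains is an odd closed cluster, with one exception.

The exception is part 1 with $k_4=0<k_5$, or its mirror image. There $P'^{\,k_5}$ and the rest of the block are two closed clusters. Together they have an odd number of windows of order $0$, so one of them is odd. ∎

### (b) Two columns

Suppose first that $T$ has stars. Then both columns have stars, so there is no window of order $0$ and no odd cluster. In a critical segment of the first column, $c_{k+1}$ is a left star, so (V) gives $a_k\le n<d_k$. The second column is symmetric. Thus (E-2C) holds.

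Now suppose that $T$ has no stars. Each column then has exactly one window of order $0$. Let $\rho_j$ be the least $r\le n$ for which column $j$ has no window of order $r$, or $\infty$ if there is no such $r$. Call the windows of order less than $\rho_j$ in this column its *stem*.

A stem is connected. Indeed, a stem window over $[r+1,t]$ has $y_j(r)\le t\le x_j(r)$ and $y_j(r)<x_j(r)$. By (6), it contains a window over $[r,t]$ or $[r,t-1]$.

**Step 1.** *There is an odd closed cluster if and only if some stem with $\rho_j<\infty$ has no horizontal link.*

Such a stem is itself an odd closed cluster. Conversely, if an odd closed cluster exists, then some $\rho_j$ is finite and no cluster contains two stems. Choose $j$ with $\rho_j$ least. A horizontal link from this stem would lead into the other stem, so there is none.

**Step 2.** *Column $j$ has a critical segment of length $l$ if and only if $\rho_j=l-1$.*

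By (3) and (6), $\rho=\rho_j$ is the least $r$ with $N_j(r)>r$. Suppose it is finite. Then $N_j(\rho-1)\le\rho-1$ and $N_j(\rho)\ge\rho+1$. So both $n+1-\rho$ and its bar occur, and they bound a segment of $\rho+1$ cells. This segment is critical by the minimality of $\rho$. Conversely, a critical segment of length $l$ gives $\rho\le l-1$. Strict inequality would produce a forbidden proper subsegment.

**Step 3.** *The stem of a column with a critical segment has a horizontal link if and only if that segment satisfies (E-2C).*

By symmetry, take the first column. Number the rows so that $c_i$ lies in row $i$. The orders in the stem are the numbers $n-c$ with $n+2-l\le c\le n$. The highest window of order $n-c$ ends at the first entry $\ge\bar c$. Its top row is therefore
$$i(c)=k+\#\{b\in(c,n]:\bar b\text{ occurs in the segment}\}-(n-c)=\min\{i\le k:d_i>c\}.$$
The condition on the bottom entry of a window is inherited by its right translate. So some window of order $n-c$ has a horizontal link if and only if $a_{i(c)}$ exists and $a_{i(c)}\le c$.

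If this holds for some $c$, then $a_{i(c)}<d_{i(c)}$. Conversely, suppose $a_i<d_i$ with $i\le k$, and take $c=a_i$, which lies in $[n+2-l,n]$. Then $i(c)\le i$, so $a_{i(c)}$ exists and $a_{i(c)}\le a_i=c$.

Steps 1–3 show that (E-2C) fails exactly when there is an odd closed cluster. ∎
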